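# Pseudospectral approximations of nonlinear delay equations converge as dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudospectral discretization replaces a delay equation by a system of ODEs, which is then analysed with bifurcation software. Its convergence theory has been essentially confined to characteristic roots and Hopf points. We prove that the ODE is an exact factor of a semiflow on a fixed Hilbert space, and that this semiflow converges to the true one together with its derivatives. We deduce convergence of solutions, periodic orbits, Floquet multipliers and the bifurcation equations for periodic orbits. We also exclude spurious unstable eigenvalues and prove upper semicontinuity of attractors. The results cover delay differential equations, renewal equations and coupled systems, with Chebyshev zeros or extrema for finite delay and Laguerre zeros or extrema for infinite delay.

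## 1. Introduction

The pseudospectral reduction of nonlinear delay equations was proposed in [4] and developed in [12, 17, 18]. It is used to compute periodic orbits, their bifurcations and long-time behaviour. The best results we know in its support are the following.

- Characteristic roots converge, for finite delay [6, 17] and, by Scarabel and Vermiglio [18], for infinite delay. These estimates are local in the complex plane. They do not exclude unstable ODE eigenvalues that escape to infinity as the dimension grows. Convergence of solution operators and of periodic solutions is left open in [18].
- Hopf points of scalar delay differential equations (DDEs) and their direction coefficients converge [9]. The assumption on the nodes in [9] does not cover the Chebyshev extrema used in practice, and that case is posed there as a remaining challenge.
- Kepley and de Wolff [15] give a computer-assisted error bound for an unstable manifold, for a concrete equation and a fixed dimension.

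The behaviour of the discrete semigroups in the supremum norm is the subject of the conjectures in [10]. Breda and Liessi [5] record the lack of a convergence proof for general nonlinear delay equations. Convergence is known for other discretizations: for Legendre-type schemes on finite time intervals [8, 14], and for direct discretizations of periodic boundary value problems and linear evolution operators [1, 2].

We prove convergence of the pseudospectral ODE itself. It was observed in [9] that this ODE can be read as an equation with infinite delay. Our main new estimate, Theorem 1, shows that its memory operator converges *in operator norm* to the true one. The dynamical results, Theorems 2–7, rest on this estimate.

The spectrum of the differentiation matrix was located in [18] for Laguerre nodes and studied asymptotically in [11, 21] for Chebyshev nodes. We need quantitative bounds on a whole half-plane, and prove them directly.

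## 2. Setting and results

### Equations

Write $z_t(\theta)=z(t+\theta)$ and $J\zeta(\theta)=\int_0^\theta\zeta$. We consider

$$\dot\xi(t)=Bz(t),\qquad z(t)=G(\xi(t),Jz_t),\tag{E}$$

where $\xi(t)\in\mathbb R^m$, $z(t)\in\mathbb R^d$ and $B$ is a matrix.

A DDE $\dot x=F(x_t)$ has this form with $\xi=x$, $z=\dot x$, $B=I$ and $G(\xi,v)=F(\xi+v)$. A renewal equation $y(t)=F(y_t)$ has it with $m=0$, $z=y$ and $G(v)=F(v')$. Stacking the two gives coupled systems.

### Nodes and spaces

The nodes are $0$ and the $N$ zeros of a polynomial $q$ in the delay interval $\mathbb I$. After rescaling time, the four standard families are as follows.

| Case | $\mathbb I$ | $q(\theta)$ | weight $w$ | $\varepsilon_N$ | $\Lambda_N$ |
|---|---|---|---|---|---|
| CZ: Chebyshev zeros | $[-2,0]$ | $T_N(1+\theta)$ | $1$ | $N^{-1/2}$ | $N$ |
| CE: Chebyshev extrema | $[-2,0]$ | $(2+\theta)U_{N-1}(1+\theta)$ | $1$ | $N^{-1/2}$ | $N$ |
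| LZ: Laguerre zeros | $(-\infty,0]$ | $L_N(-\theta)$ | $e^{\theta/2}$ | $N^{-1/4}$ | $N^{1/2}$ |
| LE: Laguerre extrema | $(-\infty,0]$ | $L^{(1)}_N(-\theta)$ | $\chi(\theta)e^{\theta/2}$ | below | $N^{1/2}$ |

The Laguerre scaling corresponds to $\rho_1=1/2$ in [18]. In case LE, $\chi:\mathbb I\to[0,1]$ is any fixed continuous function vanishing exactly at $0$, and

$$\varepsilon_N=N^{-1/4}+\sup_\theta\chi(\theta)(1+N|\theta|)^{-1/4}\longrightarrow0 .$$

Let $\mathcal V$ be the space of continuous $v:\mathbb I\setminus\{0\}\to\mathbb R^d$ such that $wv$ tends to zero at $0$ and, in the Laguerre cases, at $-\infty$. Its norm is $\|v\|=\sup w|v|$. The space obtained with $\chi\equiv1$ is denoted $\mathcal V^0$. It equals $\mathcal V$ except in case LE.

**Standing hypothesis.** For some $n\ge1$, the map $G:\mathbb R^m\times\mathcal V\to\mathbb R^d$ is $C^n$, and its derivatives up to order $n$ are bounded on bounded sets. If $G$ also depends on a finite-dimensional parameter $p$, this is assumed jointly. We call $G$ *smooth* if the hypothesis holds for all $n$.

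For example, $G$ may be any $C^\infty$ function of $\xi$ and finitely many bounded linear functionals on $\mathcal V^0$. This is also true in case LE, since for any finite measure on $(-\infty,0)$ one can choose $\chi$ with $1/\chi$ integrable. In particular, every linear DDE in the setting of [18] is covered.

Call $\gamma>0$ *admissible* if $\gamma<1/2$ in the Laguerre cases. In the Chebyshev cases every $\gamma>0$ is admissible. Let $H^r_\gamma$ consist of the functions $\zeta$ with $e^{\gamma\theta}\zeta\in H^r(-\infty,0)$, and put $L^2_\gamma=H^0_\gamma$. By Cauchy–Schwarz, $J:L^2_\gamma\to\mathcal V^0$ is bounded.

Throughout, $\gamma$ is admissible and $N$ is sufficiently large. Constants $c,C>0$ do not depend on $N$.

### The ODE

Let $\mathcal P_N$ be the space of polynomials of degree at most $N$ vanishing at $0$. Let $I_Nf\in\mathcal P_N$ interpolate $f$ at the zeros of $q$. Put $D_Nv=I_N(v')$ and $\mathbf 1_N=I_N1$. These operators act componentwise. The pseudospectral ODE is

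$$\dot\xi=BG(\xi,v),\qquad \dot v=D_Nv-\mathbf 1_N\,G(\xi,v).\tag{O$_N$}$$

Up to a linear change of coordinates, this is the system of [4] for DDEs, of [17] for renewal equations, and the one implemented in [18] for infinite delay. Its *memory operator* is

$$J_N\zeta=-\int_0^\infty e^{sD_N}\mathbf 1_N\,\zeta(-s)\,ds .$$

### Results

**Theorem 1 (convergence of the memory).** The spectrum of $D_N$ lies in $\operatorname{Re}\lambda<-\gamma$, and for every integer $r\ge0$,

$$\|(J_N-J)\zeta\|\le C_r\,\varepsilon_N\Lambda_N^{-r}\|\zeta\|_{H^r_\gamma}.$$

Let (E$_N$) be (E) with $J_N$ in place of $J$. Write $S_N(t)$ and $S(t)$ for their local semiflows $(\xi(0),z_0)\mapsto(\xi(t),z_t)$ on $\mathcal H=\mathbb R^m\times L^2_\gamma$. Put $\pi_N(\xi,\zeta)=(\xi,J_N\zeta)$ and $\pi(\xi,\zeta)=(\xi,J\zeta)$. The index $N=\infty$ refers to (E).

**Theorem 2 (smooth convergence of the dynamics).**

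(a) The map $\pi_N$ is onto the phase space of (O$_N$) and carries $S_N(t)$ to the ODE flow. Distances within its fibres are contracted by the factor $e^{-\gamma t}$. It induces a bijection between the bounded entire solutions of (E$_N$) and of (O$_N$).

(b) Suppose $S(t)h$ exists and is uniformly bounded for $h\in\mathcal B\subset\mathcal H$ and $0\le t\le T$. Then the same holds for $S_N$, and

$$\sup_{h\in\mathcal B,\ t\le T}\|D_h^jS_N(t)h-D_h^jS(t)h\|\le C\varepsilon_N,\qquad 0\le j<n .$$

**Theorem 3 (initial value problems).** Let $(\xi,z)$ solve (E) on $[0,T]$ with initial state $(\xi_0,\zeta)\in\mathcal H$. In the Laguerre cases assume $\zeta\in H^3_\gamma$. Then the solution $(\xi_N,v_N)$ of (O$_N$) with the interpolated data $(\xi_0,I_NJ\zeta)$ exists on $[0,T]$, and

$$\sup_{t\le T}\big(|\xi_N(t)-\xi(t)|+\|v_N(t)-Jz_t\|\big)\to0 .$$

With the data $(\xi_0,J_N\zeta)$, no extra smoothness is needed, and the error is at most $C\varepsilon_N\Lambda_N^{-r}\|z_T\|_{H^r_\gamma}$ for every $r\geq 0$.

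For DDEs with finite delay, this covers all $H^1$ initial functions, and hence all Lipschitz ones.

At an equilibrium of (E), write $DG=(G_1,G_2)$. The *characteristic roots* are the zeros of

$$\det\begin{pmatrix}\lambda I&-B\\-G_1&I-G_2J(e^{\lambda\cdot}I)\end{pmatrix}.\tag{1}$$

This is the usual characteristic function for both classes of equations.

For a $\tau$-periodic solution, the multiplicity of a *Floquet multiplier* $\nu$, with $|\nu|>e^{-\gamma\tau}$, is the number of independent solutions of the variational equation of the form $\nu^{t/\tau}\sum_jt^jf_j(t)$. Here the sum is finite and the $f_j$ are $\tau$-periodic. The *profile* of the periodic solution is $(X,Z)(s)=(\xi,z)(\tau s)$, $s\in\mathbb T=\mathbb R/\mathbb Z$. For (O$_N$) we use $z=G(\xi,v)$.

**Theorem 4 (no spurious spectrum).**

(a) The equilibria of (E) and (O$_N$) correspond. Fix one, and let $\alpha_0>-\gamma$ be such that no characteristic root has real part $\alpha_0$. In $\operatorname{Re}\lambda\ge\alpha_0$, the ODE Jacobian has exactly as many eigenvalues as there are characteristic roots, and they converge to those roots with multiplicity.

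(b) Suppose periodic solutions of (O$_N$) converge, uniformly in profile and in period and parameter, to a $\tau$-periodic solution of (E). Let $r_0>e^{-\gamma\tau}$ be such that no multiplier of the limit has modulus $r_0$. Then the conclusion of (a) holds for the Floquet multipliers in $|\nu|\ge r_0$. If $G$ is smooth and the solutions converge faster than every power of $1/N$, so do these multipliers.

The next result compares the bifurcation diagrams of periodic solutions in an arbitrary bounded region, without any nondegeneracy assumption. Let $\mathcal F_\ell$ be the space of $\mathbb R^d$-valued trigonometric polynomials of degree at most $\ell$. A bar denotes the mean over $\mathbb T$.

**Theorem 5 (bifurcation equations).** Given $R>1$, there is an $\ell$, independent of $N$, with the following property. On

$$\mathcal U=\{u=(\bar X,a,\tau,p):\ |\bar X|<R,\ a\in\mathcal F_\ell,\ \|a\|_2<R,\ R^{-1}<\tau<R,\ |p|<R\}$$

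there are maps $b_N:\mathcal U\to\mathbb R^m\times\mathcal F_\ell$, for large $N\le\infty$, that commute with time shifts and satisfy:

(a) Each zero of $b_N$ determines a $\tau$-periodic solution of (E$_N$) at the parameter $p$, where $X$ has mean $\bar X$ and $Z$ has Fourier truncation $a$. Every periodic solution with $|\bar X|,\|Z\|_2,|p|<R$ and $R^{-1}<\tau<R$ arises in this way.

(b) For $0\le j<n$,
$$\|b_N-b_\infty\|_{C^j(\mathcal U)}\le C(\varepsilon_N\Lambda_N^{-n})^{1-j/n}.$$

The period need not be minimal, so these zero sets contain the folds, period doublings and Hopf points in the region. For smooth $G$, every derivative of $b_N$ converges faster than every power of $1/N$. By the implicit function theorem, so does any bifurcation point defined by a regular smooth system of equations in $b_N$ and its derivatives.

**Theorem 6 (periodic orbits).** Let $n\ge2$. Suppose (E) has a nonconstant periodic solution for which $1$ is a simple multiplier. Then (O$_N$) has a periodic solution with nearby profile and period, unique up to time shift. The error in profile and period is $O(\varepsilon_N\Lambda_N^{-n})$. If the exact solution is real analytic, the error is $O(e^{-cN})$ for Chebyshev nodes and $O(e^{-cN^{1/3}})$ for Laguerre nodes.

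**Theorem 7 (long-time dynamics).**

(a) Every sequence of entire solutions of (O$_N$), $N\to\infty$, that is uniformly bounded in $\mathbb R^m\times\mathcal V$ has a subsequence converging locally uniformly in time to $(\xi(t),Jz_t)$, where $(\xi,z)$ is a bounded entire solution of (E).

(b) Let $\mathcal A\subset\mathbb R^m\times\mathcal V^0$ be bounded. For some $\delta>0$ put $\mathcal O=\{h:\operatorname{dist}(\pi h,\mathcal A)<\delta\}$, with distance in that space. Suppose $\sup_{h\in\mathcal O}\operatorname{dist}(\pi S(t)h,\mathcal A)$ is defined and bounded for $t\ge0$ and tends to zero. Then for all $R,\epsilon>0$ there is a $T$ such that, for large $N$, every ODE solution starting in the open set $\pi_N\{h\in\mathcal O:\|h\|<R\}$ is global and stays within $\epsilon$ of $\mathcal A$ in $\mathbb R^m\times\mathcal V$ for all $t\ge T$.

**Scope.** For renewal equations, our hypothesis requires kernels of weighted bounded variation, which is stronger than boundedness. It includes the blowflies renewal equation of [18]. We evaluate $G$ exactly, so quadrature errors are not treated, and neither are neutral equations or general state-dependent delays. Theorem 2(b) supplies the $C^1$ closeness assumed in the persistence theory of invariant manifolds [3], but we do not pursue that application.

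## 3. The transfer function

In Sections 3–5 we take $d=1$ and allow complex scalars. For a polynomial $f$ and $\lambda\ne0$, define

$$Q_f=\sum_{j\ge0}\frac{f^{(j)}(0)}{\lambda^{j+1}},\qquad R_f(\theta)=\int_\theta^0e^{\lambda(\theta-u)}f(u)\,du=\sum_{j\ge0}\frac{f^{(j)}(\theta)}{\lambda^{j+1}}-e^{\lambda\theta}Q_f .$$

Thus $R_f$ solves $\lambda R-R'=f$ with $R(0)=0$, and it is a polynomial exactly when $Q_f=0$. Also

$$\lambda Q_f=f(0)+Q_{f'},\qquad \lambda R_f=f-e^{\lambda\theta}f(0)+R_{f'}.\tag2$$

Let $P=\sum_jq^{(j)}\lambda^{-j}$, the unique polynomial solution of $P-P'/\lambda=q$. Put $\Delta=P(0)=\lambda Q_q$ and $E=R_q/\Delta$. Then

$$P=\Delta e^{\lambda\theta}+\lambda R_q.\tag3$$

For $\deg f\le N$, a polynomial $v\in\mathcal P_N$ solves $(\lambda-D_N)v=I_Nf$ if and only if $\lambda v-v'=f-\kappa q$ for some constant $\kappa$. This means $v=R_f-\kappa R_q$ and $Q_f=\kappa Q_q$. Moreover $D_N$ is injective, because $\deg v'<N$. Hence the eigenvalues of $D_N$ are the zeros of $\Delta$, and elsewhere

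$$(\lambda-D_N)^{-1}I_Nf=R_f-\lambda Q_f\,E.\tag4$$

We have $(J_N-J)\zeta(\theta)=\int_0^\infty\mathsf k(s,\theta)\zeta(-s)\,ds$ with

$$\mathsf k(s,\theta)=1_{[0,|\theta|]}(s)-(e^{sD_N}\mathbf 1_N)(\theta).$$

By (4) with $f=1$, the Laplace transform of $\mathsf k(\cdot,\theta)$ is $E(\lambda,\theta)$. Extend $e^{-\gamma s}\zeta(-s)$ to an element of $H^r(\mathbb R)$, and apply Plancherel and Cauchy–Schwarz. Theorem 1 then follows once we prove that $\Delta\ne0$ on $\operatorname{Re}\lambda\ge-\gamma$ and that

$$\sup_\theta\,w(\theta)^2\int_{\mathbb R}|E(\lambda,\theta)|^2|\lambda|^{-2r}d\omega\le C\varepsilon_N^2\Lambda_N^{-2r},\qquad\lambda=-\gamma+i\omega.\tag5$$

## 4. Proof of Theorem 1 for Chebyshev nodes

Chebyshev polynomials are evaluated at $1+\theta$. In case CZ, $q=\frac12(U_N-U_{N-2})$ and $q(0)=1$. In case CE, $q=U_{N-1}+\frac12(U_N+U_{N-2})$ and $q(0)=2N$. In both cases $\|q\|_{L^1}\le\pi$.

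The classical identity $\|T_N^{(j)}\|_\infty=T_N^{(j)}(1)=\prod_{i=0}^{j-1}\frac{N^2-i^2}{2i+1}$ gives

$$\|q^{(j)}\|_\infty\le2q(0)\frac{N^{2j}}{(2j-1)!!}.\tag6$$

Put $\mu=N$ in case CZ and $\mu=N+|\lambda|$ in case CE.

### 4.1. Bessel functions

Let $K_\nu$ be the modified Bessel function of the second kind. We use three classical facts [22, §§3.63, 13.73, 15.7].

- $K_\nu$ has no zeros in $\operatorname{Re}\lambda\ge0$.
- For $\omega>0$, Nicholson's formula gives $|K_\nu(\pm i\omega)|^2=2\int_0^\infty K_0(2\omega\sinh t)\cosh(2\nu t)\,dt$, which increases with $\nu\ge 0$.
- The Wronskian identity gives $\operatorname{Re}(-K_\nu'\overline{K_\nu})(\pm i\omega)=\pi/(2\omega)$.

For $0<\nu'\le\nu$, the quotient $K_{\nu'}/K_\nu$ is bounded and holomorphic in the right half-plane. Also $-K_N'/K_N=N/\lambda+K_{N-1}/K_N$. The maximum principle therefore gives, on $\operatorname{Re}\lambda\ge0$,

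$$|K_{\nu'}|\le|K_\nu|,\qquad |e^\lambda K_N|\ge|e^\lambda K_{1/2}|\ge|\lambda|^{-1/2},\qquad \operatorname{Re}\frac{K_{N-1}}{K_N}\ge0.\tag7$$

Let $A_k=Q_{U_{k-1}}$. For $\operatorname{Re}\lambda>0$ we have $Q_f=\int_0^\infty e^{-\lambda\theta}f\,d\theta$. Substituting $1+\theta=\cosh t$ yields

$$A_k=\int_0^\infty e^{\lambda(1-\cosh t)}\sinh kt\,dt=e^\lambda K_k(\lambda)-\int_0^\infty\frac{e^{-\lambda u}\varrho(u)^{-k}}{\sqrt{u(u+2)}}\,du,$$

where $\varrho(u)=1+u+\sqrt{u(u+2)}$.

Rotate the last integral to the ray $\arg u=-\arg\lambda$. This continues the identity to $|\arg\lambda|\le2\pi/3$. On such rays $|u+2|\ge1$ and $|\varrho(u)|\ge1+c|u|^{1/2}$. The second bound follows from $\varrho=1+\sqrt{2u}+O(u)$ at zero, $\varrho\sim2u$ at infinity, and $|\varrho|>1$ in between. Dropping either $e^{-\lambda u}$ or $\varrho^{-k}$ from the integral gives

$$|A_k-e^\lambda K_k|\le C/k\quad(k\ge2),\qquad |A_k-e^\lambda K_k|\le C|\lambda|^{-1/2}\quad(k\ge1).\tag8$$

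In case CZ, (2) gives $\Delta=1+NA_N$. In case CE, $\Delta=\lambda\big(A_N+\frac12A_{N+1}+\frac12A_{N-1}\big)$. Since $K_{N+1}+K_{N-1}=-2K_N'$, we obtain in this sector

$$\Delta=\Delta^0+O(\mu/N),\qquad\Delta^0=\begin{cases}Ne^\lambda K_N&\text{(CZ)},\\ \lambda e^\lambda(K_N-K_N')&\text{(CE)}.\end{cases}\tag9$$

By (7), $|1-K_N'/K_N|\ge\max(1,N/|\lambda|-2)\ge\frac14(1+N/|\lambda|)$ in the right half-plane. Hence in both cases

$$|\Delta^0|\ge\tfrac14\mu|e^\lambda K_N|,\qquad\operatorname{Re}\lambda\ge0.\tag{10}$$

### 4.2. The denominator

**Lemma 8.** On $\operatorname{Re}\lambda\ge-\gamma$,

$$|\Delta|\ge c\begin{cases}2^N,&0<|\lambda|\le N/7,\\ \mu|\lambda|^{-1/2},&N/7\le|\lambda|\le N^2,\\ q(0),&|\lambda|\ge N^2.\end{cases}$$

*Proof.* First let $|\lambda|\le N/7$, and write $P=a_0+2\sum_{k\ge1}a_kT_k$. Comparing coefficients of $U_{k-1}$ in $P-P'/\lambda=q$ gives $a_{N+1}=0$, $a_N=\frac12$ and

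$$a_{k-1}=a_{k+1}+\frac{2k}\lambda a_k+q_k,\qquad|q_k|\le1 .$$

If $k\ge N/2$ and $|a_k|\ge\max(|a_{k+1}|,\frac12)$, then $|a_{k-1}|\ge(7-1-2)|a_k|$. By induction, $\|P\|_\infty\ge\max_k|a_k|\ge2^{N-1}$. But (3) gives $\|P\|_\infty\le C(|\Delta|+N)$. This proves the first bound.

If the remaining bounds failed, there would be a sequence $N\to\infty$, $\lambda=\lambda_N$, along which the ratio of $|\Delta|$ to the stated bound tends to zero. After passing to a subsequence, one of two cases holds.

*Case 1: $N^2/(2\lambda)\to y\in\mathbb C$.* Then $\operatorname{Re}y\ge0$, and the stated bound is comparable to $q(0)$. By the formula for $T_N^{(j)}(1)$, (6) and dominated convergence,

$$\Delta/q(0)\to\sum_j\frac{y^j}{(b)_j}={}_1F_1(1;b;y),$$

with $b=\frac12$ in case CZ and $b=\frac32$ in case CE. Kummer's transformation ${}_1F_1(1;b;y)=e^y\,{}_1F_1(b-1;b;-y)$ shows that the two limits are

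$$e^y\Big(1+\tfrac12\int_0^1(1-e^{-yu})u^{-3/2}du\Big)\qquad\text{and}\qquad\tfrac12e^y\int_0^1e^{-yu}u^{-1/2}du .$$

The first bracket has real part at least $1$. The second integral is positive for real $y$. For nonreal $y$ its imaginary part is nonzero, because $e^{-u\operatorname{Re}y}u^{-1/2}$ is positive and strictly decreasing. So neither limit vanishes, a contradiction.

*Case 2: $|\lambda|=o(N^2)$.* The error term in (9) is then $o(\mu|\lambda|^{-1/2})$. It suffices to show $|\Delta^0|\ge c\mu|\lambda|^{-1/2}$ along a subsequence. If $\operatorname{Re}\lambda\ge0$, this follows from (7) and (10).

Otherwise we may assume $\lambda=\sigma+i\omega$ with $\sigma\to\sigma_0\in[-\gamma,0]$ and $N/|\omega|\to\kappa\in[0,7]$. For real $u$ put $f_N(u)=K_N(i\omega+u)/K_N(i\omega)$. Then

$$f_N''+\frac{f_N'}{i\omega+u}=\Big(1+\frac{N^2}{(i\omega+u)^2}\Big)f_N,\qquad f_N(0)=1 .$$

By (7), $f_N'(0)$ is bounded and $|f_N|$ is nonincreasing on $[0,\infty)$. A subsequence converges in $C^1_{\rm loc}(\mathbb R)$ to a solution of $f''=(1-\kappa^2)f$ with $f(0)=1$ and $|f|$ nonincreasing on $[0,\infty)$.

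This forces $f(u)=e^{-\eta u}$ for some $\eta$ with $\operatorname{Re}\eta\ge0$. For $\kappa\le1$ this follows from boundedness. For $\kappa>1$, $|f|$ is periodic and hence constant, so only one of the two exponentials occurs. Consequently

$$\frac{K_N(\lambda)}{K_N(i\omega)}\to e^{-\eta\sigma_0}\ne0,\qquad\frac{(K_N-K_N')(\lambda)}{K_N(i\omega)}\to(1+\eta)e^{-\eta\sigma_0}\ne0 .$$

Since $|K_N(i\omega)|\ge|\omega|^{-1/2}$, we again reach a contradiction. ∎

### 4.3. The numerator

**Lemma 9.** Let $\lambda=\sigma+i\omega$ with $\sigma\in\{-\gamma,1\}$, and put $\beta=|\omega^2-N^2|$. For $|\lambda|\le N^2$, uniformly in $\theta$,

$$|R_q|\le C\frac{\mu}{N+|\lambda|}\,\beta^{-1/4}.$$

*Proof.* Substitute $1+u=\cos\psi$. Both $R_q$ and $R_{U_{N-1}}$ become sums of two integrals $\int a(\psi)e^{-i\Phi(\psi)}d\psi$ over a subinterval of $[0,\pi]$. Here $\Phi=\omega\cos\psi\pm N\psi$, and $a$ is uniformly bounded in $C^1$.

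Van der Corput's lemma [19, Ch. VIII, §1] bounds such an integral by $C\delta^{-1/j}$ on an interval where $|\Phi^{(j)}|\ge\delta$, provided $\Phi'$ is monotone when $j=1$.

From $\omega^2=\Phi''^2+(\Phi'\mp N)^2$ we get $\beta\le\Phi''^2+\Phi'^2+2N|\Phi'|$. Suppose $\beta\ge N^{4/3}$. Wherever $\Phi''^2<\beta/3$, we then have

$$|\Phi'|\ge c\min(\beta^{1/2},\beta/N)\ge c\beta^{1/4}.$$

Split $[0,\pi]$ at $\pi/2$ and at the points where $\Phi''^2=\beta/3$. This gives at most four intervals, each contributing at most $C\beta^{-1/4}$.

If $\beta<N^{4/3}$, then $\Phi''^2+\Phi'''^2=\omega^2\ge N^2/2$. The lemma with $j=2,3$ gives the bound $CN^{-1/3}\le C\beta^{-1/4}$.

Thus $|R_q|+|R_{U_{N-1}}|\le C\beta^{-1/4}$, which settles case CE. In case CZ, (2) and $q'=NU_{N-1}$ also give $|\lambda R_q|\le C(1+N\beta^{-1/4})\le CN\beta^{-1/4}$. Combining the two bounds proves the claim. ∎

For $|\lambda|\ge N^2$, (3) and (6) give $|\lambda R_q|\le Cq(0)$. Together with Lemmas 8 and 9, this shows that on the lines $\operatorname{Re}\lambda\in\{-\gamma,1\}$,

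$$|E|\le C|\lambda|^{-1/2}\beta^{-1/4}\qquad(|\lambda|\ge N/7).\tag{11}$$

Also $|R_q|\le e^{2\gamma}\|q\|_{L^1}$, so

$$|E|\le C2^{-N}\qquad(|\lambda|\le N/7,\ \operatorname{Re}\lambda\ge-\gamma).\tag{12}$$

Since $\int_{|\omega|\ge N/8}|\omega|^{-1}|\omega^2-N^2|^{-1/2}d\omega=C/N$, estimate (5) follows. Lemma 8 gives the spectral assertion. ∎

## 5. Proof of Theorem 1 for Laguerre nodes

Put $x=-\theta$ and $\mathcal L_k(x)=e^{-x/2}L_k(x)$. We use

$$|\mathcal L_k(x)|\le1,\qquad\mathcal L_k(x)^2\le Ck^{-1/2}(1+x^{-1/2})\quad(k\ge1).\tag{13}$$

The second inequality follows from the Askey–Wainger–Muckenhoupt bounds [20, Lemma 1.5.3]. These give $|\mathcal L_k(x)|\le C(kx)^{-1/4}$ for $x\le2k+1$ and $|\mathcal L_k(x)|\le Ck^{-1/3}$ otherwise.

Let $y=\lambda/(\lambda+1)$. On $\lambda=-\gamma+i\omega$ we have $|\lambda|\asymp|\lambda+1|$ and $|y|^2=1-(1-2\gamma)|\lambda+1|^{-2}$. Hence

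$$|y|^N\le e^{-cN/|\lambda|^2},\qquad|y|^N|\lambda|^{-r}\le CN^{-r/2}.\tag{14}$$

For $f(\theta)=L_k(-\theta)$, Plancherel and (13) give

$$e^{-x}\int|R_f|^2d\omega=2\pi\int_0^xe^{-(1-2\gamma)s}\mathcal L_k(x-s)^2ds\le Ck^{-1/2}.\tag{15}$$

**Case LZ.** Here $q^{(j)}(0)=\binom Nj$, so $\Delta=y^{-N}$, as in [18]. The only eigenvalue of $D_N$ is $-1$, and (5) follows from (14) and (15).

**Case LE.** Put $M=N+1$ and $f(\theta)=L_M(-\theta)$. The identity $\frac d{d\theta}L_k(-\theta)=\sum_{j<k}L_j(-\theta)$ shows that $q=f'=\sum_{k\le N}L_k(-\theta)$. Substituting it in $P-P'/\lambda=q$ verifies that

$$P=y^{-N}\Psi(y),\qquad\Psi(y)=\sum_{k=0}^NL_k(x)y^k,\qquad\Delta=\lambda y^{-M}(1-y^M).$$

The zeros of $\Delta$ have $|y|=1$, so they lie on $\operatorname{Re}\lambda=-\frac12$. By (2) and (3),

$$E=\frac{y^M}{1-y^M}\Big(R_f+\frac{e^{\lambda\theta}-f(\theta)}\lambda\Big)=\frac{\Psi(y)}{\lambda(\lambda+1)(1-y^M)}-\frac{e^{\lambda\theta}}\lambda.\tag{16}$$

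The factor $1-y^M$ is small near the $M$-th roots of unity $y_j$, so we treat those frequencies separately. Let $\Omega_j=\{\omega:|y-y_j|<1/M\}$ and $\Omega=\bigcup_j\Omega_j$.

Outside $\Omega$ we have $|1-y^M|\ge c$. The first formula in (16), together with (13)–(15), gives

$$e^{-x}\int_{\mathbb R\setminus\Omega}|E|^2|\lambda|^{-2r}d\omega\le CN^{-r-1/2}.$$

On $\Omega$ we have $|y|>1-1/M$, so $|\lambda|\ge c\sqrt N$. The term $e^{\lambda\theta}/\lambda$ in the second formula therefore also contributes at most $CN^{-r-1/2}$.

On $\Omega_j$, the binomial expansion gives $|1-y^M|\ge(3-e)M|y-y_j|$. If $y_j\ne1$, write $y_j=\lambda_j/(\lambda_j+1)$, where $\operatorname{Re}\lambda_j=-\frac12$. Then $|1-y_j|\ge4/M$, so $|1-y|\le\frac54|1-y_j|$, and

$$|y-y_j|=|\lambda-\lambda_j|\,|1-y|\,|1-y_j|\ge c\,|\lambda-\lambda_j|\,|\lambda+1|^{-2}.$$

Therefore

$$|\lambda(\lambda+1)(1-y^M)|\ge cM|\lambda-\lambda_j|\quad\text{on }\Omega_j .$$

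This also holds for $y_j=1$ if we put $\lambda_j=0$. Since $\int|\lambda-\lambda_j|^{-2}d\omega\le C$,

$$\int_\Omega\Big|\frac{\Psi(y)}{\lambda(\lambda+1)(1-y^M)}\Big|^2d\omega\le\frac C{M^2}\sum_j\ \sup_{|y-y_j|<1/M}|\Psi(y)|^2 .$$

We bound the sum by the Plancherel–Pólya argument. The discs $|y-y_j|<2/M$ are disjoint and lie in the annulus $\big||y|-1\big|<2/M$. By subharmonicity, the sum is at most $CM^2$ times the area integral of $|\Psi|^2$ over this annulus. By Parseval, that integral is at most $CM^{-1}\sum_{k\le N}L_k(x)^2$. Using (13), we conclude that

$$e^{-x}\int|E|^2|\lambda|^{-2r}d\omega\le CN^{-r}\big(N^{-1/2}+(1+Nx)^{-1/2}\big).\tag{17}$$

Multiplying by $\chi(\theta)^2$ gives (5). Theorem 1 is proved. ∎

## 6. Proofs of Theorems 2 and 3

Let $\sigma_t\zeta(\theta)=\zeta(t+\theta)1_{\theta<-t}$, so that $\|\sigma_t\zeta\|_{L^2_\gamma}=e^{-\gamma t}\|\zeta\|_{L^2_\gamma}$. For $h=(\xi_0,\zeta)$,

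$$S_N(t)h=(\xi_0,\sigma_t\zeta)+\mathcal I_tz,\qquad\mathcal I_tz=\Big(B\int_0^tz,\ z(t+\cdot)1_{[-t,0]}\Big).$$

Here $\|\mathcal I_tz\|^2\le C_T\int_0^t|z|^2$ for $t\le T$. With $g_N=G\circ\pi_N$, equation (E$_N$) is the Volterra equation

$$z(t)=g_N\big((\xi_0,\sigma_t\zeta)+\mathcal I_tz\big).\tag{18}$$

The contraction principle and the implicit function theorem give unique local solutions that are $C^n$ in $h$. They continue as long as they remain bounded. We repeatedly use this form of Gronwall's lemma:

$$|y(t)|\le\delta+C\Big(\int_0^t|y|^2\Big)^{1/2}\text{ on }[0,T]\quad\Longrightarrow\quad|y|\le C_T\,\delta.\tag{19}$$

**Proof of Theorem 2(a).** The function

$$v(t)=J_Nz_t=-\int_{-\infty}^te^{(t-s)D_N}\mathbf 1_Nz(s)\,ds$$

solves $\dot v=D_Nv-\mathbf 1_Nz$. Hence $\pi_N$ carries $S_N$ to the ODE flow. Initial states with the same image produce the same $z$ for $t>0$, so their difference evolves by $\sigma_t$.

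If $z$ has polynomial growth on $\mathbb R$, then $J_Nz_t$ is the only solution of this linear ODE with polynomial growth, because $D_N$ is stable. This gives the bijection of bounded entire solutions.

For $f\in\mathcal P_N$, the polynomial $f(t+\cdot)-f(t)$ is such a solution with $z=f'$. Thus $J_Nf'=f$. In particular, $\pi_N$ is onto, and $J_N=J$ on constants. ∎

**A comparison estimate.** Let $(\xi,z)$ solve (E) on $[0,T]$, and start the ODE at $(\xi_0,v_N^0)$. Put $z_N=G(\xi_N,v_N)$ for $t>0$ and $z_N=\zeta$ for $t<0$. Then

$$v_N(t)-Jz_t=J_N(z_N-z)_t+(J_N-J)z_t+d_N(t),\qquad d_N(t)=e^{tD_N}(v_N^0-J_N\zeta).$$

The operators $J_N$ are uniformly bounded by Theorem 1. As long as $\operatorname{err}=|\xi_N-\xi|+\|v_N-Jz_t\|$ is at most $1$, we have $|z_N-z|\le C\operatorname{err}$. By (19) and continuation, the ODE solution exists on $[0,T]$ and

$$\sup_{t\le T}\big(\operatorname{err}+|z_N-z|\big)\le C\sup_{t\le T}\big(\|(J_N-J)z_t\|+\|d_N(t)\|\big),\tag{20}$$

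provided the right side is small.

**Proof of Theorem 2(b).** Taking $v_N^0=J_N\zeta$ in (20) proves the case $j=0$, and also the last assertion of Theorem 3.

By Theorem 1, $\|D^ig_N-D^ig_\infty\|\le C\varepsilon_N$ on bounded sets for $i<n$. These derivatives are uniformly Lipschitz there. Differentiating (18) shows that $y=D_h^jz_N$ solves

$$y(t)=Dg_N(S_N(t)h)\,\mathcal I_ty+\text{forcing}.$$

The forcing is a fixed polynomial expression in $\sigma_t$, the derivatives $D^ig_N(S_N(t)h)$ with $i\le j$, and the derivatives $D_h^iS_N(t)h$ with $i<j$. Induct on $j$. Estimate (19) first bounds $y$ uniformly. Applied again after subtracting the equation for $N=\infty$, it bounds the difference by $C\varepsilon_N$. ∎

**Proof of Theorem 3.** By (20), it remains to show that $d_N\to0$ uniformly on $[0,T]$ when $v_N^0=I_N\varphi$ and $\varphi=J\zeta$. We work componentwise.

*Chebyshev nodes.* Since $\varphi(\cos\psi-1)\in H^1(0,\pi)$, we have $\varphi=\sum\varphi_jT_j$ with $\sum j^2|\varphi_j|^2<\infty$. For $j>N$, the interpolant of $T_j$ at all $N+1$ nodes has the form $\pm T_k+\kappa T_N$ with $k\le N$ and $|\kappa|\le2$. Hence $f=I_N\varphi=\sum_{k\le N}c_kT_k$ converges uniformly to $\varphi$. By Cauchy–Schwarz,

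$$\sum_kk|c_k|\le\sum_{j\le N}j|\varphi_j|+3N\sum_{j>N}|\varphi_j|=o(N^{1/2}).\tag{21}$$

By (2) and (4), the function $t\mapsto(e^{tD_N}f)(\theta)-f(\min(\theta+t,0))$ has Laplace transform $-Q_{f'}E=-\sum_kkc_kA_kE$. We claim that on $\operatorname{Re}\lambda=1$,

$$|A_kE|\le\frac{C\beta^{-1/4}}{N+|\lambda|},\qquad1\le k\le N.\tag{22}$$

If $|\lambda|\le c_0N^2$ with $c_0$ small, then (7)–(10) give $|A_k|\le C|e^\lambda K_N|$ and $|\Delta|\ge\frac18\mu|e^\lambda K_N|$. Lemma 9 now gives (22). If $|\lambda|\ge c_0N^2$, the defining series and the formula for $T_k^{(j)}(1)$ give $|A_k|\le CN/|\lambda|\le C|\lambda|^{-1/2}$. Then (22) follows from (11).

The right side of (22) has integral $O(N^{-1/2})$ in $\omega$. Laplace inversion and (21) show that $e^{tD_N}f\to\varphi(\min(\cdot+t,0))=J\sigma_t\zeta$, uniformly for $t\le T$. By Theorem 1, $e^{tD_N}J_N\zeta=J_N\sigma_t\zeta$ has the same uniform limit. Thus $d_N\to0$.

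*Laguerre nodes.* Let $x_j\le4N+4$ and $\varpi_j>0$ be the nodes and weights of the Gauss rule (LZ) or Gauss–Radau rule (LE) for $e^{-x}dx$. For real $f=\sum c_kL_k(-\theta)\in\mathcal P_N$, put $|f|_N^2=\sum\varpi_jf(-x_j)^2$.

Exactness of the rule in degree $2N-1$ gives, along $\dot f=D_Nf$,

$$\frac d{dt}|f|_N^2=2\int_{-\infty}^0e^\theta ff'=-\int_{-\infty}^0e^\theta f^2\le0 .$$

Moreover $|f|_N^2\ge\sum_{k<N}c_k^2$ and $\sum_kc_k=0$. Hence $\|f\|\le\sum|c_k|\le2\sqrt N|f|_N$.

Both rules underestimate the integral of a function whose derivatives are all positive. Applying this to $e^{(1-1/N)x}$ gives $\sum\varpi_je^{x_j}\le CN$. Consequently

$$\|e^{tD_N}f\|\le CN\max_je^{-x_j/2}|f(-x_j)|.$$

For $f=I_NJ\zeta-J_N\zeta$, the maximum is $O(N^{-3/2})$, by (5) in case LZ and (17) in case LE, with $r=3$. Thus $d_N\to0$. ∎

## 7. Proof of Theorem 4

**(a)** The equilibria correspond by Theorem 2(a), since $J_N=J$ on constants. The ODE Jacobian is

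$$\operatorname{diag}(0,D_N)+\binom B{-\mathbf 1_N}(G_1,G_2).$$

Also $J_Ne^{\lambda\cdot}=-(\lambda-D_N)^{-1}\mathbf 1_N$. By Sylvester's determinant identity, the characteristic polynomial is $\det(\lambda-D_N)^d$ times

$$\lambda^m\det\big(I-G_1B/\lambda-G_2J_N(e^{\lambda\cdot}I)\big).\tag{23}$$

This is (1) with $J_N$ in place of $J$.

On the whole half-plane $\operatorname{Re}\lambda\ge\alpha_0$, Theorem 1 gives $\det(\lambda-D_N)\ne0$ and $\|(J_N-J)e^{\lambda\cdot}\|\le C\varepsilon_N$. Also $\|Je^{\lambda\cdot}\|\le C/|\lambda|$ there. So (23) has no zeros in this half-plane outside a fixed disc, for all large $N\le\infty$. Rouché's theorem applies inside the disc and proves (a).

**(b)** The variational equation of the limiting solution is

$$\dot\eta=B\upsilon,\qquad\upsilon(t)=DG(\xi(t),Jz_t)(\eta(t),J\upsilon_t).\tag{24}$$

For initial states in the unit ball of $\mathcal H$, the function $\upsilon$ is bounded on $[0,\tau]$ by (19). The maps $t\mapsto J\upsilon_t$ are uniformly $\frac12$-Hölder by Cauchy–Schwarz. By (24), the restrictions $\upsilon|_{[0,\tau]}$ are then equicontinuous.

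Thus the monodromy operator $\mathcal M$ is a compact perturbation of $(\eta,\zeta)\mapsto(0,\sigma_\tau\zeta)$. Its spectrum in $|\nu|>e^{-\gamma\tau}$ consists of isolated eigenvalues of finite multiplicity. Solutions starting in the corresponding generalized eigenspaces extend backwards and are exactly the Floquet solutions of Section 2. So these eigenvalues are the multipliers.

Let $\tau_N$ be the ODE periods, and consider (E$_N$) with the exponent $\gamma_N=\gamma\tau/\tau_N$. For large $N$, this is less than a fixed admissible $\gamma_1>\gamma$. Let $\mathcal M_N$ be the monodromy operator of (E$_N$).

By Theorem 2(a), $\ker\pi_N$ is invariant under $\mathcal M_N$, the restriction to it has norm $e^{-\gamma\tau}$, and the quotient operator is the ODE monodromy matrix. Hence $\mathcal M_N$ and that matrix have the same spectrum in $|\nu|>e^{-\gamma\tau}$, with multiplicities.

Now rescale time so that every period is $1$. All the monodromy operators then act on the same space $\mathbb R^m\times L^2_{\gamma\tau}$. The memory operators become $J_N\Theta_{\tau_N}$ and $J\Theta_\tau$, where $\Theta_\tau\zeta=\zeta(\cdot/\tau)$. Since $J\Theta_\tau\zeta(\theta)=\tau\int_0^{\theta/\tau}\zeta$, Cauchy–Schwarz and Theorem 1 with exponent $\gamma_1$ give

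$$\|J_N\Theta_{\tau_N}-J\Theta_\tau\|\le C\big(\varepsilon_N+|\tau_N-\tau|^{1/2}\big).$$

The other coefficients of the variational equations converge uniformly. By (19), $\|\mathcal M_N-\mathcal M\|\to0$. Upper semicontinuity of the spectrum and convergence of Riesz projections prove the first assertion.

For the rate we argue as in Osborn [16]. Let $Y$ be a generalized eigenspace of $\mathcal M$, and let $\Gamma_N$ be the corresponding Riesz projection of $\mathcal M_N$.

The map $t\mapsto Jz_t$ has one more derivative than $z$. So for smooth $G$, the periodic solution and its Floquet solutions are smooth, with histories in every $H^r_\gamma$. Theorem 1 and (19) show that $(\mathcal M_N-\mathcal M)|_Y$ decays faster than every power of $1/N$.

The map $\Gamma_N|_Y$ is an isomorphism onto the range of $\Gamma_N$, with uniformly bounded inverse, and

$$(\Gamma_N|_Y)^{-1}\mathcal M_N\Gamma_N|_Y-\mathcal M|_Y=(\Gamma_N|_Y)^{-1}\Gamma_N(\mathcal M_N-\mathcal M)|_Y .$$

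Eigenvalues of matrices of fixed size are locally Hölder continuous in the entries. This gives the rate. ∎

## 8. Proofs of Theorems 5 and 6

We use Cesari's reduction to finitely many Fourier modes [7]. Differentiating in the period loses a derivative, and the main point is to control this loss uniformly in $N$.

Let $\partial^{-1}Z$ be the mean-zero primitive of $Z-\bar Z$, and set

$$(\mathcal T_N(\tau)Z)(s)=\big(\tau B\,\partial^{-1}Z(s),\ J_N[Z(s+\cdot/\tau)]\big).$$

Periodic solutions of (E$_N$) correspond to solutions of

$$B\bar Z=0,\qquad Z=G\big((\bar X,0)+\mathcal T_N(\tau)Z,\,p\big),\tag{25}$$

through $X=\bar X+\tau B\partial^{-1}Z$.

**Step 1: reduction.** For $R^{-1}<\tau<R$, the operators $\mathcal T_N(\tau):L^2(\mathbb T)\to C(\mathbb T,\mathbb R^m\times\mathcal V)$ have norm at most some $C_R$. Let $\Pi$ be the orthogonal projection onto $\mathcal F_\ell$. If $\Pi W=0$, then $\|\partial^{-1}W\|_\infty\le C\ell^{-1/2}\|W\|_2$, and

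$$J[W(s+\cdot/\tau)](\theta)=\tau\big(\partial^{-1}W(s+\theta/\tau)-\partial^{-1}W(s)\big).$$

By Theorem 1, the norm of $\mathcal T_N(\tau)$ on $\ker\Pi$ is therefore at most $\delta=C(\ell^{-1/2}+\varepsilon_N)$.

Let $R_1\ge R$ bound $|G|$ and $\|DG\|$ on the ball of radius $R+C_RR+1$, for $|p|\le R$. Choose $\ell$ and then $N$ so large that $\delta R_1\le\frac12$. For $u\in\mathcal U$, the equation

$$W=(I-\Pi)\,G\big((\bar X,0)+\mathcal T_N(\tau)(a+W),\,p\big)\tag{26}$$

is a fixed point problem for a $\frac12$-contraction, which maps the ball $\|W\|_2\le2R_1$ in $\ker\Pi$ into the ball of radius $R_1$. Let $W_N(u)$ be its solution. Put $Z_N=a+W_N$ and

$$b_N(u)=\Big(B\bar a,\ a-\Pi\,G\big((\bar X,0)+\mathcal T_N(\tau)Z_N(u),\,p\big)\Big).$$

This proves Theorem 5(a). By uniqueness, $Z_N$ and $b_N$ commute with time shifts.

**Step 2: uniform derivative bounds.** For finite $N$, the second component of $\mathcal T_N(\tau)Z$ is $-(\tau^{-1}\partial_s-D_N)^{-1}\mathbf 1_NZ$. The operator $\tau^{-1}\partial_s-D_N:H^1(\mathbb T)\to L^2(\mathbb T)$ is invertible and depends smoothly on $\tau$. So $\mathcal T_N$ is smooth in operator norm, and $Z_N:\mathcal U\to L^2(\mathbb T)$ is $C^n$.

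The derivative $\partial_\tau^jY(s+\theta/\tau)$ is a combination, with bounded coefficients, of the functions $\theta^iY^{(i)}(s+\theta/\tau)$ with $i\le j$. The exponential weight absorbs the powers of $\theta$. Since $J_N$ is uniformly bounded on $L^2_\gamma$,

$$\|(\partial_\tau^j\mathcal T_N)Y\|_\infty\le C\|Y\|_{H^j(\mathbb T)}.\tag{27}$$

By shift equivariance, differentiating $Z_N$ in $s$ is the same as differentiating it in $a$ in the direction $a'$. So, for $|\alpha|+j\le n$, the norm $\|\partial_u^\alpha Z_N\|_{H^j}$ is controlled by the $L^2$ norms of $u$-derivatives of order at most $|\alpha|+j$ that contain *the same number of $\tau$-derivatives as $\alpha$*.

We claim that $\|\partial_u^\alpha Z_N\|_2\le C$ for $|\alpha|\le n$. Induct on $|\alpha|$ and, for fixed $|\alpha|$, on the number of $\tau$-derivatives.

Apply $\partial_u^\alpha$ to (26). The term $(I-\Pi)DG\,\mathcal T_N\partial_u^\alpha W_N$ has norm at most $\frac12\|\partial_u^\alpha W_N\|_2$ and is absorbed on the left. Apart from bounded factors, all other terms are built from expressions $(\partial_\tau^j\mathcal T_N)\partial_u^{\alpha'}Z_N$ with $\alpha'+je_\tau\le\alpha$ and $\alpha'\ne\alpha$. Here $e_\tau$ is the unit multi-index of $\tau$.

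If $j=0$, such an expression has lower order. If $j\ge1$, (27) and equivariance control it by derivatives of order at most $|\alpha|$ with fewer $\tau$-derivatives than $\alpha$. This proves the claim. In particular, $Z_N(u)$ is uniformly bounded in $H^n(\mathbb T)$.

**Step 3: convergence.** Subtracting the equations (26) for $N$ and $\infty$ and using the contraction gives

$$\|Z_N(u)-Z_\infty(u)\|_\infty+|b_N(u)-b_\infty(u)|\le C\|(\mathcal T_N-\mathcal T_\infty)Z_\infty(u)\|_\infty.\tag{28}$$

(One first obtains the $L^2$ bound, and then the supremum bound from (26).)

The right side tends to zero, so $Z_\infty(u)$ inherits the $H^n$ bound. By Theorem 1, the right side is then at most $C\varepsilon_N\Lambda_N^{-n}$.

On the bounded convex set $\mathcal U$ we have the interpolation inequality $\|f\|_{C^j}\le C\|f\|_{C^0}^{1-j/n}\|f\|_{C^n}^{j/n}$. Apply it to $b_N-b_{N'}$ and let $N'\to\infty$. This proves Theorem 5(b). The same argument gives $Z_\infty\in C^{n-1}(\mathcal U,L^2)$. ∎

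**Proof of Theorem 6.** Fix $p$, take $R$ large, and let $u^*$ be the zero of $b_\infty$ corresponding to the given solution. Its component $a^*$ is nonconstant, since otherwise equivariance would make the solution constant. Adjoin the phase condition $\langle a-a^*,(a^*)'\rangle=0$ to the equation $b_\infty=0$. This gives a square $C^1$ system.

Take a vector in the kernel of its derivative at $u^*$. Through $Z_\infty$, it gives a solution $(\delta X,\delta Z,\delta\tau)$ of the linearization of (25). The differentiation is justified because $Z_\infty$ is $C^1$ into $L^2$, $Z_\infty(u^*)\in H^1$, and $\mathcal T_\infty$ is strongly continuous in $\tau$. Substitution shows that

$$(\delta X,\delta Z)(t/\tau)-\frac{\delta\tau}\tau\,t\,(\dot\xi,\dot z)(t)$$

solves (24).

This is a Floquet solution with multiplier $1$. By simplicity, $\delta\tau=0$ and $(\delta X,\delta Z)$ is a multiple of $(X',Z')$. The phase condition makes that multiple zero. So the derivative of the square system is invertible.

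Since $b_N\to b_\infty$ in $C^1$, the corresponding system for $b_N$ has a unique zero $u_N$ in a fixed neighbourhood of $u^*$, and $|u_N-u^*|\le C|b_N(u^*)|$. Any nearby periodic solution meets the phase condition after a small time shift, which gives uniqueness.

By Step 2 and (26), $Z_N$ is uniformly Lipschitz in $u$ in the supremum norm. By (28), the error in profile and period is thus at most

$$C\|(\mathcal T_N-\mathcal T_\infty)Z\|_\infty=O(\varepsilon_N\Lambda_N^{-n}).$$

The same quantity is at most $C\sum_{k\ne0}|\hat Z_k|\,\|E(2\pi ik/\tau,\cdot)\|$, because $(J_N-J)e^{\lambda\cdot}=E(\lambda,\cdot)$. On the imaginary axis, $\|E\|\le C$ by Theorem 1.

For Chebyshev nodes, $\|E\|\le C2^{-N}$ when $|\lambda|\le N/7$, by (12). For Laguerre nodes and imaginary $\lambda$ with $|\lambda|\le N^{1/3}$, we have $\|R_q\|\le2(N+1)$ by (13), while the formulas of Section 5 give $|\Delta|\ge ce^{cN^{1/3}}$. If $Z$ is analytic, then $|\hat Z_k|\le Ce^{-c|k|}$. Splitting the sum at these frequencies gives the stated rates. ∎

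## 9. Proof of Theorem 7

**(a)** The functions $z_N=G(\xi_N,v_N)$ are uniformly bounded. By Theorems 1 and 2(a),

$$v_N(t)=J_N(z_N)_t=J(z_N)_t+O(\varepsilon_N).$$

Along a subsequence, $z_N\to z$ weak-* in $L^\infty(\mathbb R)$ and $\xi_N\to\xi$ locally uniformly. The primitives of $z_N$ then converge locally uniformly, and $|J(z_N)_t(\theta)|\le C|\theta|$. Hence $v_N(t)\to Jz_t$ in $\mathcal V$, locally uniformly in $t$. Passing to the limit in $z_N=G(\xi_N,v_N)$ and $\dot\xi_N=Bz_N$ gives (E).

**(b)** We use the iteration argument of [13]. Along solutions of (E) starting in $\mathcal O$, both $\xi$ and $z$ are uniformly bounded for $t>0$. Hence $\|S(t)h\|\le R_1+e^{-\gamma t}\|h\|$ for some $R_1$.

We may assume $R>R_1+2$ and $\epsilon<\delta$. Put $\mathcal B=\{h\in\mathcal O:\|h\|<R\}$. The set $\pi_N\mathcal B$ is open because $\pi_N$ is onto.

Choose $T$ such that $Re^{-\gamma T}<1$ and $\operatorname{dist}(\pi S(t)h,\mathcal A)<\epsilon/4$ for all $h\in\mathcal O$ and $t\ge T$. By Theorem 2(b), for large $N$ and $T\le t\le2T$,

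$$S_N(t)\mathcal B\subset\{h:\|h\|<R,\ \operatorname{dist}(\pi h,\mathcal A)<\epsilon/2\}\subset\mathcal B .$$

Iteration extends this to all $t\ge T$. Finally, $\|(\pi_N-\pi)h\|<\epsilon/2$ for $\|h\|<R$ and large $N$. Theorem 2(a) gives the conclusion. ∎
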